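# Multitrees by doubling: an elementary hitting-time proof for any number of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run $s$ independent random graph processes on $n$ vertices. A *multitree* is a set of times whose edges form a spanning tree in every process. Frieze and Pegden proved that, with high probability, a multitree appears within $O(n\log n)$ steps, and that for $s=2$ it appears as soon as both graphs are connected. We prove both statements by one short greedy argument, which gives the exact hitting time for every fixed $s$.

## 1. Introduction

Fix $s\ge2$ and let $N=\binom n2$. Let $V_1,\dots,V_s$ be disjoint sets of $n$ vertices. Independently for each $j$, let $e_{1,j},\dots,e_{N,j}$ be a uniformly random ordering of the edges of the complete graph on $V_j$. The $i$th *tuple* is $t_i=(e_{i,1},\dots,e_{i,s})$. It has $2s$ vertices, two in each $V_j$.

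A set of tuples is a *multiforest* if its edges form a forest on each $V_j$, and a *multitree* if they form a spanning tree on each $V_j$. Define the following times:

- $m^*$ is the least $m$ such that $\{t_1,\dots,t_m\}$ contains a multitree;
- $m_j$ is the least $m$ such that $e_{1,j},\dots,e_{m,j}$ form a connected graph on $V_j$;
- $\tau$ is the least $m$ such that $t_1,\dots,t_m$ cover all $sn$ vertices.

Clearly $\tau\le\max_j m_j\le m^*$. We write *whp* for "with probability tending to $1$ as $n\to\infty$".

### Previous results

The best results we know of are the two main theorems of Frieze and Pegden [6].

1. **For every fixed $s$, whp $m^*=O(n\log n)$.** Their proof grows a multiforest greedily and analyses it using the theory of the giant component. It completes the multiforest using the spread theorem of Frankston, Kahn, Narayanan and Park [4].
2. **For $s=2$, whp $m^*=\max(m_1,m_2)$.** Their proof verifies the condition in Edmonds' matroid intersection theorem [2], so it is specific to $s=2$. It treats three ranges of set sizes and, in the arXiv version, uses seven structural lemmas.

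They also deduce a result on perfect matchings from known theorems on random hypergraphs. We do not consider that separate problem.

### What is new

**Theorem.** *For every fixed $s\ge2$, whp $m^*=\max_j m_j=\tau$.*

Since whp $\tau\le n\log n$, this contains both results above. Their two proofs are replaced by one construction and three elementary estimates. We use no matroid intersection, no spread theorem and no facts about the giant component.

For $s\ge3$ the statement itself is, to our knowledge, new. Combined with the Erdős–Rényi limit law for connectivity [3], it gives
$$\Pr\big(m^*\le \tfrac12n(\log n+c)\big)\to\exp(-se^{-c})\qquad(c\in\mathbb R).$$

### The idea

The plain greedy algorithm stalls because each forest develops a giant component, after which few tuples are useful in all $s$ forests at once. We keep the components balanced instead. In each round we pair up almost all components greedily and attach the few leftovers to the pairs.

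A leftover of size $L$ fails to be attached with probability at most $n^{-0.7L}$. So only single vertices cause trouble. The troublesome vertices are rare enough that each can simply use the first tuple containing it, and this gives the hitting time.

Doubling component sizes in rounds goes back to Borůvka [1]. Matching almost everything and then covering the leftovers is a familiar strategy, and [6] also begins greedily. Section 4.3 uses a standard device from hitting-time proofs: exceptional vertices are far from each other and from short cycles (see [5]).

## 2. Preliminaries

Logarithms are natural, $n$ is large, and implicit constants may depend on $s$. Put $M=\lfloor n\log n\rfloor$ and $\Delta=10\log n$. Whp
$$0.45\,n\log n\le\tau\le M. \tag{1}$$
This is the usual computation for isolated vertices. For $m\le M$, the number $Z$ of vertices of $V_j$ missed by $t_1,\dots,t_m$ satisfies $\mathbb EZ\sim ne^{-2m/n}$ and $\mathbb E[Z(Z-1)]\sim(\mathbb EZ)^2$. The inequalities of Chebyshev and Markov then give (1).

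Let $\mathcal D$ be the event that every vertex lies in at most $\Delta$ of $t_1,\dots,t_M$. With $d=\lceil\Delta\rceil$,
$$\Pr(\mathcal D\text{ fails})\le sn\binom Md\Big(\frac2n\Big)^d\le sn\Big(\frac e5\Big)^d=o(1).$$

From now on we consider only $t_1,\dots,t_M$. Define two sets of indices,
$$A=\{i:1\le i\le0.05\,n\log n\},\qquad B=\{i:0.05\,n\log n<i\le0.45\,n\log n\}.$$
Initially all tuples are *hidden* and all vertices are *alive*. The construction obtains information in only two ways.

- To **draw** is to reveal the first hidden tuple with index in $A$.
- To **kill** a vertex is to reveal all tuples containing it, together with their indices. The vertex is then *dead*, but it remains a vertex of its forest.

Call an edge *available* if both its ends are alive and it belongs to no revealed tuple. All that is known about the hidden tuples is that their edges are distinct and available. So, given the history, the hidden entries in coordinate $j$ form a uniformly random sequence of distinct available edges, independently for different $j$. In particular, if $t_i$ is hidden and each $E_j$ is a set of available edges in $V_j$, then
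$$\Pr(t_i\in E_1\times\dots\times E_s\mid\text{history})\ge\prod_{j=1}^s\frac{|E_j|}N. \tag{2}$$
This remains true if we also allow ourselves to reveal the hidden tuple at any chosen index.

## 3. The construction

We build a multiforest by *accepting* tuples, starting from the empty one. There is one round for each $L=1,2,4,\dots$ with $L<n^{1-1/(3s)}$. The following holds at the start of round $L$.

> **Invariant.** Each of the $s$ forests has the same number $k$ of components. Each component contains a designated set of exactly $L$ alive vertices, called its *core*.

Initially $k=n$ and the cores are the single vertices. In round $L$, put
$$\varepsilon=\varepsilon_L=(L\log n)^{-1/(4s)},\qquad r=\lfloor(1-\varepsilon)k/2\rfloor,\qquad u=k-2r.$$

**Step 1 (pair).** Draw tuples, accepting each one whose vertices lie in $2s$ distinct unpaired cores, until $r$ have been accepted. Two cores joined by an accepted edge become *paired*, and their union is a *double core*. At the end, each $V_j$ has $r$ double cores and $u$ unpaired cores, which we call *leftovers*.

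**Step 2 (attach).** Kill all vertices of the leftovers. Go through the indices $i\in B$ in order, and accept $t_i$ if both of the following hold:

- one of its vertices lies in a leftover, and the other $2s-1$ lie in distinct double cores;
- none of these $2s$ sets meets a tuple accepted earlier in this step.

That leftover is then *attached*. Every tuple meeting a leftover was revealed by the killing, so this step needs no further information.

**Step 3 (only when $L=1$).** Let $W$ be the set of leftover vertices that are still unattached. For each $w\in W$, accept the first tuple $t(w)$ of the whole sequence that contains $w$.

To end the round, choose one double core in each component as its new core.

**Finish.** After the last round, draw tuples, accepting each one that joins two different components in every forest, until all the forests are trees.

We stop and declare failure if any of the following happens.

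- **(F0)** Some vertex lies in more than $\Delta$ revealed tuples.
- **(F1)** We need to draw, but no hidden tuple has its index in $A$.
- **(F2)** In a round with $L\ge2$, Step 2 leaves some leftover unattached.
- **(F3)** In Step 3, some $t(w)$ is not among $t_1,\dots,t_M$, or the $2s|W|$ vertices of the tuples $t(w)$, listed with multiplicity, do not lie in $2s|W|$ distinct components of the forests left by Step 2.

Suppose there is no failure. Then every accepted edge joins two different components, and every leftover is joined to a double core. For Step 3, note that the absence of (F3) means that $t(w)$ contains no vertex of $W$ other than $w$. So the invariant is maintained, and we end with a multitree.

Every accepted tuple either has its index in $A\cup B$ or is the first tuple containing some vertex. When (1) holds, all these indices are at most $\tau$, and so $m^*\le\tau$. It therefore suffices to show that whp there is no failure.

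### The cores cover almost everything

A completed round accepts exactly $r+su$ tuples. The next value of $k$ is therefore the deterministic number
$$k'=k-r-su\ge k/2-su.$$
Suppose $kL\ge n/2$. Since $L\log n\le n$ and $L<n^{1-1/(3s)}$, we have $\varepsilon k\ge\frac12n^{1/(3s)-1/(4s)}$. Also $\varepsilon k\le u<\varepsilon k+2$. Hence
$$\tfrac12n^{1/(12s)}\le\varepsilon k\le u\le2\varepsilon k. \tag{3}$$
It follows that $k'\cdot2L\ge kL-4s\varepsilon n$.

Initially $kL=n$. Since $L$ runs over powers of two, $\sum_L\varepsilon_L=O((\log n)^{-1/(4s)})=o(1)$. By induction, (3) holds in every round, and
$$kL=(1-o(1))n \tag{4}$$
uniformly over the rounds.

The total number of vertices killed is at most $\sum_L suL\le2sn\sum_L\varepsilon_L=o(n)$. Thus, as long as (F0) has not occurred,
$$\text{killing has revealed only }o(n\log n)\text{ tuples.} \tag{5}$$

## 4. Failure is unlikely

Failure (F0) cannot occur on $\mathcal D$, so it has probability $o(1)$. We bound the other three failure probabilities separately.

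### 4.1. There are enough tuples to draw

During Step 1, each $V_j$ has at least $u$ unpaired cores. By (3) and (4), the number of available edges joining two of them is at least
$$\tfrac12uL\big((u-1)L-\Delta\big)\ge\tfrac14(uL)^2\ge\varepsilon^2N/8.$$
By (2), each draw is accepted with conditional probability at least
$$(\varepsilon^2/8)^s=8^{-s}(L\log n)^{-1/2}.$$
We need $r\le n/L$ acceptances. So the expected number of draws in round $L$ is at most $8^sn\sqrt{(\log n)/L}$.

During the Finish, the cores have size $L\ge n^{1-1/(3s)}$. Two cores in different components of a forest are joined by at least $L(L-\Delta)\ge L^2/2$ available edges. Each draw is therefore accepted with conditional probability at least $(L/n)^{2s}\ge n^{-2/3}$. We need fewer than $n/L\le n^{1/3}$ acceptances, so the expected number of draws is at most $n$.

Summing, the expected total number of draws is $O(n\sqrt{\log n})$. By (5), failure (F1) requires $(0.05-o(1))n\log n$ draws. Markov's inequality gives $\Pr(\mathrm{F1})=o(1)$.

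### 4.2. Leftovers of size at least two are attached

Fix a round, and condition on the history at the end of Step 1, before the leftovers are killed. By (5), there are $(0.4-o(1))n\log n$ hidden tuples with index in $B$. The other tuples with index in $B$ contain a vertex killed in an earlier round, so they cannot be accepted.

For this estimate only, reveal the hidden tuples of $B$ one at a time, without killing the leftovers, and apply the acceptance rule of Step 2. This accepts exactly the same tuples as Step 2 does.

Call a double core *free* if it meets no tuple accepted so far in this step. At most $su$ tuples are accepted, so in each $V_j$ the free double cores always cover at least
$$2L(r-2su)=(1-o(1))n$$
vertices, by (3) and (4). Each double core has only $2L=o(n)$ vertices.

Let $C$ be a leftover that is still unattached, and suppose that no vertex lies in more than $\Delta$ of the tuples seen so far. Then at least $(1-o(1))Ln$ available edges join $C$ to free double cores. In each of the other $s-1$ coordinates, at least $(1-o(1))N$ available edges join two distinct free double cores. By (2),
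$$\Pr(\text{the next tuple attaches }C\mid\text{history})\ge(2-o(1))\frac Ln. \tag{6}$$

Multiplying conditional probabilities, we get
$$\Pr(\mathcal D\text{ holds and }C\text{ stays unattached})\le\Big(1-(2-o(1))\frac Ln\Big)^{(0.4-o(1))n\log n}\le n^{-0.7L}.$$
Each round has at most $sn$ leftovers. Hence
$$\Pr(\mathcal D\text{ and F2})\le sn\sum_{L\ge2}n^{-0.7L}=O(n^{-0.4}).$$

### 4.3. The remaining vertices can use their first tuples

Consider the first round, and put $W=\emptyset$ if we stop before Step 3. Fix a set $S$ of $h\in\{1,2\}$ vertices. Fix also $\ell\le5$ distinct indices in $\{1,\dots,M\}$, and prescribe a value for the tuple at each of them. We claim that
$$\Pr(\mathcal D,\ S\subseteq W,\text{ and the prescribed values occur})\le(N-M)^{-s\ell}\,n^{-0.7h}. \tag{7}$$

To see this, reveal $t_1,\dots,t_M$ in their natural order. Each prescribed value has conditional probability at most $(N-M)^{-s}$. Once the tuples of $A$ are known, so is the outcome of Step 1. We may assume that it succeeded and that the vertices of $S$ are leftovers.

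Now consider an unprescribed index in $B$. Suppose that the degree bound $\Delta$ holds so far and that no vertex of $S$ has been attached. Then (6) applies to each vertex of $S$, with $L=1$. A tuple attaches at most one leftover, so the conditional probability that this tuple attaches no vertex of $S$ is at most $1-(2-o(1))h/n$. There are at least $|B|-5$ such indices, and multiplying proves (7).

Suppose now that $\tau\le M$ and (F3) occurs. After Step 2, every component has at most four vertices, and each $w\in W$ is isolated in its forest. There are two cases.

- **Some $t(w)$ has two vertices in one component.** They are the ends of an edge of $t(w)$. This edge is not in the forest, because $t(w)$ has not been accepted and edges never repeat. It therefore closes a cycle of length $\ell\in\{3,4\}$. The $\ell$ tuples supplying this cycle have at most $(2s-1)\ell$ vertices in total, including $w$.

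- **For some $w\ne w'$, the tuples $t(w)$ and $t(w')$ meet a common component.** Take these tuples, which may be equal, together with the at most three tuples supplying the edges of that component. They form a connected hypergraph with $\ell\le5$ edges of size $2s$. So they have at most $(2s-1)\ell+1$ vertices in total, including $w$ and $w'$.

In either case, for some $h\in\{1,2\}$ and $\ell\le5$, there are $\ell$ tuples with at most $(2s-1)\ell+h-1$ vertices in total, and these include a set $S\subseteq W$ of size $h$.

There are at most $M^\ell$ choices for the indices of these tuples, and $O(n^{(2s-1)\ell+h-1})$ choices for their values and for $S$. By (7),
$$\Pr(\mathcal D,\ \tau\le M\text{ and F3})\le\sum_{h=1}^2\sum_{\ell=1}^5O\big(M^\ell\,n^{(2s-1)\ell+h-1}\,n^{-2s\ell}\,n^{-0.7h}\big)=O(n^{-0.4}\log^5n).$$

Since $\mathcal D$ and (1) hold whp, each of the four failures has probability $o(1)$. So whp the construction finds a multitree among $t_1,\dots,t_\tau$, and $m^*=\max_jm_j=\tau$. $\qquad\blacksquare$
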